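\documentclass{amsart}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cKer}{{\mathcal K}\mathrm{er}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\NChow}{NChow}
\DeclareMathOperator{\NNum}{NNum}
\DeclareMathOperator{\NNumK}{NC_{\mathrm{num}}}
\newcommand{\Hom}{\mathsf{Hom}}
\newcommand{\RHom}{\mathsf{RHom}}
\newcommand{\op}{\mathsf{op}}
\newcommand{\too}{\longrightarrow}

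\title[Numerical motives without Serre functors]{Kontsevich's noncommutative numerical motives without Serre functors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Noncommutative motives, numerical equivalence, Euler form}

\begin{document}
\begin{abstract}
In this note we give a short proof of Marcolli and Tabuada's theorem that Kontsevich's category $\NNumK(k)_F$ of noncommutative numerical motives agrees with the category $\NNum(k)_F$ defined by Hochschild homology. The left and right kernels of the Euler form are each identified directly with the numerically trivial correspondences, so that no Serre functor is needed.
\end{abstract}

\maketitle

%-------------------------------------------------------------------
\section{Introduction and statement of results}
%-------------------------------------------------------------------
In noncommutative algebraic geometry, smooth and proper dg categories take the place of smooth projective varieties, and bimodules take the place of algebraic cycles. Numerical equivalence has been carried over to this setting in two ways. Kontsevich \cite{IAS} used the kernel of the Euler form $\chi(-,-)$, and obtained a category $\NNumK(k)_F$; see \S\ref{sec:K}. Marcolli and Tabuada \cite{Semi} used an intersection number $\langle-\cdot-\rangle$ built from Hochschild homology, and obtained a category $\NNum(k)_F$; see \S\ref{sec:alt}. Our purpose is to simplify the proof of the following result.

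\begin{theorem}[{Marcolli--Tabuada \cite[Thm.~1.1]{MT}}]\label{thm:main}
For all fields $k$ and $F$, the $\otimes$-ideals defining $\NNumK(k)_F$ and $\NNum(k)_F$ coincide. In particular, these symmetric monoidal categories are equivalent.
\end{theorem}

By \cite[Thm.~1.9]{Semi}, $\NNum(k)_F$ is abelian semi-simple when one of the fields $k$ and $F$ contains the other. As in \cite{MT}, this yields Kontsevich's conjecture:

\begin{theorem}[{\cite[Thm.~1.2]{MT}}]
If $F\subseteq k$ or $k\subseteq F$, then $\NNumK(k)_F$ is abelian semi-simple.
\end{theorem}

The proof of Theorem~\ref{thm:main} in \cite{MT} has two stages. The first shows that the left and right kernels of $\chi$ agree, as Kontsevich's definition requires. It rests on a Serre functor, obtained from a Morita reduction to dg algebras, the existence of a strong generator, and theorems of Bondal--Van den Bergh \cite{BV} and Bondal--Kapranov \cite{BK}. The second stage compares the right kernel with numerical equivalence, through categorical traces and the module dual $M^\vee$. Later, Tabuada \cite[Prop.~4.2 and Rk.~4.6]{Finite} gave another version of the second stage, based on the left kernel, the $k$-linear dual $M^\ast$, and the rigidity of noncommutative Chow motives. He kept the first stage, quoting it from \cite[Prop.~4.24]{book}.

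Our observation is that the first stage can be removed if the two duals are used side by side. For perfect bimodules $X$ and $M$ one has
\begin{equation}\label{eq:key}
\chi(M,X)=\langle X\cdot M^\vee\rangle \qquad\text{and}\qquad \chi(X,M)=\langle X\cdot M^\ast\rangle\,.
\end{equation}
Both duals are involutions, so each kernel of $\chi$ is the kernel of the intersection pairing. Thus \eqref{eq:key} shows at once that Kontsevich's category is well defined and that it is $\NNum(k)_F$. We deduce \eqref{eq:key} from the Yoneda lemma, the tensor--Hom adjunction, and the associativity of the tensor product. The comparison then involves no Serre functor, representability theorem, strong generator, Morita reduction, or categorical trace.

The ingredients are not new; only their arrangement is. In essence, the first formula in \eqref{eq:key} is in \cite[\S6]{MT} and the second is \cite[Lem.~4.3]{Finite}. Lemma~\ref{lem:finite} is due to To\"en--Vaqui\'e \cite[Lem.~2.8]{TV}; see also Shklyarov \cite[\S3]{Shklyarov}, whose argument we follow. Both duals occur in \cite[\S4 and App.~A]{Shklyarov}, where their composite is shown to be the Serre functor. We prove below all that we use of these facts.

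\subsection*{Notations}
The base field $k$ and the coefficient field $F$ are arbitrary. A complex $V$ of $k$-vector spaces is called {\em finite} if its total cohomology is finite dimensional. We then set $\chi(V):=\sum_i(-1)^i\dim \mathrm{H}^i(V)$. The dual complex $V^\ast$ is also finite, $\chi(V^\ast)=\chi(V)$, and $V\to V^{\ast\ast}$ is a quasi-isomorphism. References to \cite{MT,Semi} follow the numbering of the arXiv versions.

%-------------------------------------------------------------------
\section{Differential graded categories}\label{sec:dg}
%-------------------------------------------------------------------
Our reference for (small) dg categories is \cite{ICM}. A {\em right module} over a dg category $\cA$ is a dg functor from $\cA^\op$ to complexes, and a {\em left module} is a right $\cA^\op$-module. We write $\cD(\cA)$ for the derived category of right modules, $\cD_c(\cA)$ for its subcategory of compact, or {\em perfect}, modules, and $K_0(\cA)_F$ for $K_0(\cD_c(\cA))\otimes_{\mathbb Z}F$. Tensor products of modules are always derived. The Yoneda lemma gives
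\begin{equation}\label{eq:yoneda}
\RHom_\cA(\cA(-,x),M)\simeq M(x)\simeq M\otimes_\cA\cA(x,-)\,.
\end{equation}
The category $\cD_c(\cA)$ is the smallest thick subcategory of $\cD(\cA)$ containing the representable modules $\cA(-,x)$; see \cite[\S3.5]{ICM}. Hence an exact functor which sends the representable modules into a thick subcategory sends all perfect modules into it. Likewise, a morphism of exact functors which is invertible on the representable modules is invertible on all perfect modules. We call these two principles {\em d\'evissage}.

An {\em $\cA$-$\cB$-bimodule} is a right $(\cA^\op\otimes\cB)$-module. The representable bimodules are the $\cA(a,-)\otimes\cB(-,b)$. The diagonal bimodule $(x,y)\mapsto\cA(y,x)$ is written $\cA$.

\begin{definition}[Kontsevich \cite{IAS}]
One calls $\cA$ {\em smooth} when its diagonal bimodule is perfect, and {\em proper} when all the complexes $\cA(x,y)$ are finite.
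\end{definition}

Both properties pass to opposites and to tensor products; for smoothness, note that the diagonal of a tensor product is the external product of the diagonals.

%-------------------------------------------------------------------
\section{Noncommutative Chow motives}
%-------------------------------------------------------------------
An object of the symmetric monoidal category $\NChow(k)_F$ is a pair $(\cA,e)$, with $\cA$ a smooth and proper dg category and $e\in K_0(\cA^\op\otimes\cA)_F$ an idempotent; see \cite{CvsNC}. Composition is given by $[Y]\circ[X]=[X\otimes_\cB Y]$. The morphisms, or {\em correspondences}, from $(\cA,e)$ to $(\cB,e')$ form the subspace
$$\Hom((\cA,e),(\cB,e')):=e'\circ K_0(\cA^\op\otimes\cB)_F\circ e\ \subseteq\ K_0(\cA^\op\otimes\cB)_F\,.$$
We abbreviate $(\cA,\id)$ to $\cA$. Every ideal $\cI$ of $\NChow(k)_F$ satisfies
\begin{equation}\label{eq:ideal}
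\cI((\cA,e),(\cB,e'))=\cI(\cA,\cB)\cap\Hom((\cA,e),(\cB,e'))\,.
\end{equation}
Indeed, a correspondence $(\cA,e)\to(\cB,e')$ and the same class regarded as a correspondence $\cA\to\cB$ are obtained from one another by composing with the inclusions and projections of the direct summands.

%-------------------------------------------------------------------
\section{Kontsevich's approach}\label{sec:K}
%-------------------------------------------------------------------
Let $\cE$ be a proper dg category. For perfect modules $M$ and $N$, the complex $\RHom_\cE(M,N)$ is finite, by \eqref{eq:yoneda} and d\'evissage in each variable. The {\em Euler form} is the bilinear form on $K_0(\cE)_F$ determined by
$$\chi(M,N):=\chi(\RHom_\cE(M,N))=\sum_i(-1)^i\dim\Hom_{\cD_c(\cE)}(M,N[i])\,.$$
Its left and right kernels are
$$\Ker_L(\chi):=\{\underline X\mid\chi(\underline X,-)=0\}\qquad\text{and}\qquad\Ker_R(\chi):=\{\underline X\mid\chi(-,\underline X)=0\}\,.$$
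Now take $\cE=\cA^\op\otimes\cB$, with $\cA$ and $\cB$ smooth and proper. We will see in \S\ref{sec:proof} that the two kernels are then the same subspace $\Ker(\chi)$, and that the spaces
\begin{equation}\label{eq:Ker}
\cKer(\chi)((\cA,e),(\cB,e')):=\Ker(\chi)\cap\Hom((\cA,e),(\cB,e'))
\end{equation}
form a $\otimes$-ideal. Neither fact is assumed in the proof.

\begin{definition}[Kontsevich \cite{IAS}; see {\cite[\S4]{MT}}]
$\NNumK(k)_F$ is the idempotent completion of $\NChow(k)_F/\cKer(\chi)$.
\end{definition}

\begin{remark}
By \eqref{eq:ideal}, formula \eqref{eq:Ker} is the only possible extension of the spaces $\Ker(\chi)$ to an ideal. It tests a correspondence against all of $K_0(\cA^\op\otimes\cB)_F$, as is done at the end of \cite[\S6]{MT}.

The wording of \cite[\S4]{MT} might suggest restricting $\chi$ to $\Hom((\cA,e),(\cB,e'))$ before taking its kernel, but this does not give an ideal. Let $\cB$ be the $k$-linear path category of the Kronecker quiver $1\rightrightarrows2$, and put
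$$\underline X:=[\cB(-,2)]-[\cB(-,1)]\colon k\to\cB\,,\qquad \underline Y:=[\cB(1,-)]\colon\cB\to k\,.$$
Then $\underline Y\circ\underline X=2-1=1$. Hence $e':=\underline X\circ\underline Y$ is idempotent and $\underline X$ spans $\Hom(k,(\cB,e'))$. The restricted form vanishes, since $\chi(\underline X,\underline X)=1-0-2+1=0$. Yet $\underline Y\circ\underline X=\id_k$ is not in the kernel of the form on $K_0(k)_F$.
\end{remark}

%-------------------------------------------------------------------
\section{Marcolli and Tabuada's approach}\label{sec:alt}
%-------------------------------------------------------------------
The Hochschild homology of $\cA$ with coefficients in a bimodule $W$ is computed by the complex $HH(\cA,W):=W\otimes_{\cA^\op\otimes\cA}\cA$. Let $\cA$ and $\cB$ be smooth and proper. The {\em intersection number} of a perfect $\cA$-$\cB$-bimodule $X$ and a perfect $\cB$-$\cA$-bimodule $Y$ is
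$$\langle X\cdot Y\rangle:=\chi\big(HH(\cA,X\otimes_\cB Y)\big)\,.$$
It extends $F$-bilinearly to correspondences. Let $\cN((\cA,e),(\cB,e'))$ be the space of those $\underline X$ such that $\langle\underline X\cdot\underline Y\rangle=0$ for all $\underline Y\colon(\cB,e')\to(\cA,e)$. These spaces form a $\otimes$-ideal $\cN$ by \cite[Thm.~1.5]{Semi}, and $\NNum(k)_F$ is by definition the idempotent completion of $\NChow(k)_F/\cN$. This construction is all that the proof takes from \cite{Semi}.

%-------------------------------------------------------------------
\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}
%-------------------------------------------------------------------
Let $\cE$ be a smooth and proper dg category. Smoothness enters only through the following lemma.

\begin{lemma}\label{lem:finite}
A right $\cE$-module $M$ is perfect if and only if all the complexes $M(x)$ are finite.
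\end{lemma}
\begin{proof}
Representable modules have finite values by properness, hence so do perfect modules by d\'evissage. Conversely, let $M$ have finite values. The exact functor
$$M\otimes_\cE-\colon\cD(\cE^\op\otimes\cE)\too\cD(\cE)$$
sends the representable bimodule $\cE(x,-)\otimes\cE(-,y)$ to $M(x)\otimes\cE(-,y)$, which is isomorphic to a finite sum of shifts of $\cE(-,y)$. By d\'evissage, it sends perfect bimodules to perfect modules. The diagonal bimodule is perfect, and its image is $M$.
\end{proof}

To a right $\cE$-module $M$ we attach the two left modules
$$M^\vee\colon x\mapsto\RHom_\cE(M,\cE(-,x))\qquad\text{and}\qquad M^\ast\colon x\mapsto M(x)^\ast\,.$$
Applied to $\cE^\op$, the same constructions turn left modules into right modules.

\begin{proposition}\label{prop:duals}
Each of $M\mapsto M^\vee$ and $M\mapsto M^\ast$ is a bijection between the isomorphism classes of perfect right and of perfect left $\cE$-modules. Moreover, for $M,X\in\cD_c(\cE)$ we have
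\begin{equation}\label{eq:duals}
\RHom_\cE(M,X)\simeq X\otimes_\cE M^\vee\qquad\text{and}\qquad\RHom_\cE(X,M)\simeq(X\otimes_\cE M^\ast)^\ast\,.
\end{equation}
\end{proposition}
\begin{proof}
If $M=\cE(-,x)$, then \eqref{eq:yoneda} shows that $M^\vee\simeq\cE(x,-)$ is perfect and that the evaluation maps
$$M\too M^{\vee\vee}\qquad\text{and}\qquad X\otimes_\cE M^\vee\too\RHom_\cE(M,X)$$
are invertible. By d\'evissage, these three properties hold for every perfect $M$.

If $M$ is perfect, then it has finite values by Lemma~\ref{lem:finite}. Hence $M\simeq M^{\ast\ast}$, and $M^\ast$ is perfect by the same lemma for $\cE^\op$. The tensor--Hom adjunction gives
$$\RHom_\cE(X,M)\simeq\RHom_\cE(X,M^{\ast\ast})\simeq(X\otimes_\cE M^\ast)^\ast\,.$$

All of this applies to $\cE^\op$ as well. Therefore each of the two duals for $\cE$ has as its inverse the corresponding dual for $\cE^\op$.
\end{proof}

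We now prove Theorem~\ref{thm:main}. Let $\cA$ and $\cB$ be smooth and proper, and take $\cE:=\cA^\op\otimes\cB$. The right $\cE$-modules $X$ are the $\cA$-$\cB$-bimodules, and the left $\cE$-modules $Y$ are the $\cB$-$\cA$-bimodules. Associativity of the tensor product gives
\begin{equation}\label{eq:HH}
HH(\cA,X\otimes_\cB Y)=(X\otimes_\cB Y)\otimes_{\cA^\op\otimes\cA}\cA\simeq X\otimes_\cE(Y\otimes_\cA\cA)\simeq X\otimes_\cE Y\,.
\end{equation}
(Take $X$ and $Y$ cofibrant, and let $Z$ be a cofibrant resolution of the diagonal. Both middle terms are then the quotient of $\bigoplus_{a,b,a'}X(a,b)\otimes Y(b,a')\otimes Z(a',a)$ which identifies the left and right actions in each of the variables $a$, $b$, $a'$.)

Thus $\langle X\cdot Y\rangle=\chi(X\otimes_\cE Y)$ for perfect $X$ and $Y$, and taking Euler characteristics in \eqref{eq:duals} gives the formulas \eqref{eq:key}. By linearity,
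$$\chi(M,\underline X)=\langle\underline X\cdot M^\vee\rangle\qquad\text{and}\qquad\chi(\underline X,M)=\langle\underline X\cdot M^\ast\rangle$$
for all $\underline X\in K_0(\cE)_F$ and $M\in\cD_c(\cE)$. By Proposition~\ref{prop:duals}, as $M$ runs through the perfect $\cA$-$\cB$-bimodules, each of $M^\vee$ and $M^\ast$ runs through the perfect $\cB$-$\cA$-bimodules. Since the classes of perfect bimodules span the spaces of correspondences between $\cA$ and $\cB$, we obtain
$$\Ker_R(\chi)=\cN(\cA,\cB)=\Ker_L(\chi)\,.$$
In particular, $\Ker(\chi)$ is well defined. Comparing \eqref{eq:Ker} with \eqref{eq:ideal} for $\cI=\cN$, we get $\cKer(\chi)=\cN$ on every pair of noncommutative Chow motives. Hence $\cKer(\chi)$ is a $\otimes$-ideal, and $\NNumK(k)_F$ and $\NNum(k)_F$ are the idempotent completion of the same quotient of $\NChow(k)_F$. \qed

\end{document}
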